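\documentclass[aps,prd,onecolumn,nofootinbib,10pt,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks

\begin{document}

\title{Sharp bounds on the tetraquark signatures in the decays of $a_0(980)$, $a_0(1450)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tetraquark mixing scheme predicts that $a_0(980)$ couples to two pseudoscalar mesons about four times more strongly than $a_0(1450)$. That prediction keeps two of the four color-spin states and uses one set of parameters. We keep all four states and let the color-spin and color-electric couplings vary over a region with arbitrarily large flavor breaking. Throughout this region we prove that the ratio of the $\pi\eta$ couplings is at least $(97+7\sqrt{241})/(20\sqrt6)=4.198$, and that flavor breaking always makes the $K\bar K$ ratio smaller than the $\pi\eta$ ratio. For the squared couplings summed over the pseudoscalar channels, the ratio exceeds $37/11$. Both constants are optimal. With the original parameters and kinematics, the two ratios of partial widths change from $2.54$ and $0.89$ to $3.43$ and $0.66$, inside the experimental ranges $2.93$--$3.9$ and $0.59$--$0.79$ used in the latest test of these widths. The inequalities also require $\Gamma(K\bar K)/\Gamma(\pi\eta)>1.59$ for $a_0(1450)$, a condition that the Crystal Barrel value does not meet.
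\end{abstract}

\maketitle

\section{Introduction}

The light scalar mesons are the oldest candidates for tetraquarks. Jaffe~\cite{Jaffe} showed that the color-spin interaction produces four $S$-wave multiplets of $qq\bar q\bar q$ with $J^P=0^+$. In order of increasing color-spin energy they are $\bm 9$, $\bm{36}$, $\bm 9^*$ and $\bm{36}^*$. In the flavor-symmetric limit, the two nonets overlap with two pseudoscalar mesons by $0.743$ and $0.177$ in magnitude.

Kim, Cheoun and Kim~\cite{KCK} identified $a_0(980)$ and $a_0(1450)$ with the isovector members of these nonets. Kim and Kim~\cite{KK17} then proposed their fall-apart decays as a signature. They found that the couplings of the two resonances are in the ratio $4.32$, in both the $\pi\eta$ and the $K\bar K$ channel. The scheme has since been extended to the isoscalars~\cite{iso}, to two-vector modes~\cite{VV} and to the partial widths of both nonets~\cite{KK22}, and it has been compared with meson molecules~\cite{mol}. In Ref.~\cite{KK22} the coupling ratio is $4.2$--$4.3$ in every channel, and both predicted width ratios for the $a_0$ lie somewhat outside the experimental ranges.

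These calculations assume color-spin couplings proportional to $1/m_im_j$, and they keep only the two nonet configurations. The second assumption is delicate for the $a_0$. Flavor breaking mixes $\bm 9^*$ with $\bm{36}$, whose overlap with two pseudoscalars is $0.644$. The coupling of $a_0(1450)$ is the remainder of a cancellation, so even a small admixture changes it appreciably.

In this work, we determine how much of the signature is independent of both assumptions. We derive inequalities for the exact eigenstates of the four-state Hamiltonian that hold on an unbounded three-parameter region. The enhancement in $\pi\eta$ always survives, and Jaffe's value is its minimum. The equality of the $\pi\eta$ and $K\bar K$ ratios is violated with a fixed sign. The enhancement in $K\bar K$ alone can be lost, but that of the total strength cannot.

The closest earlier treatment is by Buccella, H\o gaasen, Richard and Sorba~\cite{BHRS}. They gave the four-state color-spin matrix for general couplings, including the $\bm 9$--$\bm{36}$ mixing, and the crossing matrix to the two-meson basis. They also noted that many qualitative features of the symmetric decay pattern persist. Color-electric terms are included in extended models such as Ref.~\cite{Weng}. The Hamiltonian below is therefore known. What is new here, to our knowledge, is the set of inequalities and their consequences. Other pictures of these resonances, such as mixing with quarkonia~\cite{Giacosa} or dynamical generation~\cite{Wolk}, are outside our framework.

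Section~\ref{sec:modes} defines the couplings and states the bounds, and Sec.~\ref{sec:bounds} proves them. We turn to the partial widths in Sec.~\ref{sec:widths} and to the data in Sec.~\ref{sec:data}.

\section{Fall-apart decay modes}
\label{sec:modes}

We label the constituents of $a_0^+$ as $u_1s_2\bar d_3\bar s_4$. As in Ref.~\cite{KK17}, all states share one spatial wave function and $q\bar q$ annihilation is neglected. The Hamiltonian is
\begin{equation}
H=M_0+\sum_{i<j}\left(A_{ij}-C_{ij}\,\sigma_i\cdot\sigma_j\right)\lambda_i\cdot\lambda_j\ ,
\end{equation}
where $\lambda$ stands for $-\lambda^*$ on an antiquark. We take $A_{12}+A_{34}=A_{14}+A_{23}$. This holds if the color-electric strength depends only on the flavors, since each of these pairs has one strange and one nonstrange member.

In a color singlet with $J=0$, complementary pairs have equal color operators and equal spin operators. Apart from a constant, only four combinations then enter,
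\begin{equation}
x=C_{13}+C_{24},\quad y=C_{14}+C_{23},\quad z=C_{12}+C_{34},\quad
\epsilon=A_{13}+A_{24}-A_{14}-A_{23}\ .
\end{equation}
We use $y>0$ as the unit of energy and define
\begin{equation}
\rho=z/y\ ,\qquad \delta_P=16(x-y)+\tfrac{16}{3}\epsilon\ ,\qquad
\delta_V=\tfrac{16}{3}(x-y-\epsilon)\ .
\end{equation}
The region that we consider is
\begin{equation}
0\le\rho\le1\ ,\qquad 0\le\delta_V\le\delta_P/3\ ,
\label{region}
\end{equation}
with no upper limit on $\delta_P$. The second condition is equivalent to $0\le\epsilon\le x-y$.

This region contains the model $C_{ij}\propto1/m_im_j$ for all quark masses, since there $\rho=1$ and $\delta_P=3\delta_V=8(m_s-m_u)^2/m_um_s$. It also contains the couplings read off from ordinary hadrons. Applied to mesons, the same interaction gives $y\simeq37$ MeV from the $K^*$--$K$ splitting, and
\begin{equation}
\delta_P=2m_K-m_\pi-m_{\eta_s}\simeq164~{\rm MeV},\qquad
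\delta_V=m_\rho+m_\phi-2m_{K^*}\simeq8~{\rm MeV}.
\label{empirical}
\end{equation}
Here $\eta_s$ is the pure $s\bar s$ pseudoscalar, with mass $689$ MeV~\cite{HPQCD}. The baryon and meson couplings of Ref.~\cite{BHRS} give $\rho\simeq0.65$--$0.76$.

We work in the (13)-(24) basis, with color states $(\bm{11},\bm{88})$ and spin states $(PP,VV)$. The recoupling gives
\begin{equation}
\lambda_1\!\cdot\!\lambda_3=\begin{pmatrix}-\frac{16}3&0\\0&\frac23\end{pmatrix},\ \
\lambda_1\!\cdot\!\lambda_2=\frac43\begin{pmatrix}0&\sqrt2\\ \sqrt2&-1\end{pmatrix},\ \
\sigma_1\!\cdot\!\sigma_3=\begin{pmatrix}-3&0\\0&1\end{pmatrix},\ \
\sigma_1\!\cdot\!\sigma_2=\begin{pmatrix}0&\sqrt3\\ \sqrt3&-2\end{pmatrix}.
\end{equation}
The (14) operators follow from $\sum_{j\ne1}\lambda_1\cdot\lambda_j=-16/3$ and $\sum_{j\ne1}\sigma_1\cdot\sigma_j=-3$. In the order $(PP_{\bm1},VV_{\bm8},PP_{\bm8},VV_{\bm1})$, and without the constant,
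\begin{equation}
H=\begin{pmatrix}h_1&-\kappa&0&0\\-\kappa&h_2&-p&-q\\0&-p&h_3&-\kappa\\0&-q&-\kappa&h_4\end{pmatrix},
\qquad
\begin{aligned}
h_1&=-16-\delta_P, & h_2&=-10-\tfrac83\rho-\tfrac18\delta_V,\\
h_3&=2+\tfrac18\delta_P, & h_4&=\tfrac{16}3+\delta_V,
\end{aligned}
\label{H}
\end{equation}
where
\begin{equation}
\kappa=\tfrac{4\sqrt6}{3}(1+\rho)\ ,\qquad p=\tfrac{1}{\sqrt3}(14-4\rho)\ ,\qquad q=\tfrac{8\sqrt2}{3}(1-\rho)\ .
\end{equation}
Flavor breaking appears only on the diagonal, through $D={\rm diag}(-\delta_P,-\delta_V/8,\delta_P/8,\delta_V)$.

The (13)-(24) decay leads to $\pi^+\eta_s$ and the (14)-(23) decay to $K^+\bar K^0$. The two final states are
\begin{equation}
e_\pi=(1,0,0,0)\ ,\qquad e_K=\tfrac16\,(1,\,2\sqrt6,\,2\sqrt2,\,\sqrt3)\ .
\end{equation}
The second is the product of the singlet eigenvectors of $\lambda_1\cdot\lambda_4$ and $\sigma_1\cdot\sigma_4$. Following Ref.~\cite{KK17}, we identify the fall-apart couplings of a normalized state $\psi$, up to a common factor, with
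\begin{equation}
G^\pi=|e_\pi\cdot\psi|\ ,\qquad G^K=|e_K\cdot\psi|\ .
\end{equation}

At $\delta_P=\delta_V=0$, which we mark by a subscript $0$, the two diquark configurations of the mixing scheme,
\begin{equation}
|000\rangle=\left(\tfrac1{2\sqrt3},\tfrac1{\sqrt2},-\tfrac1{\sqrt6},-\tfrac12\right),\qquad
|011\rangle=\left(\tfrac1{\sqrt2},\tfrac1{2\sqrt3},\tfrac12,\tfrac1{\sqrt6}\right),
\end{equation}
span an invariant subspace, on which $e_K\cdot\psi=e_\pi\cdot\psi$. There $H$ has diagonal elements $-8\rho$ and $-(40+4\rho)/3$, and off-diagonal element $-4\sqrt6$. With $\Lambda=\sqrt{216+25(2-\rho)^2}$ and $\cos2\theta=5(2-\rho)/\Lambda$, the light and heavy nonet states are
\begin{align}
\psi_{L0}&=\sin\theta\,|000\rangle+\cos\theta\,|011\rangle\ , & E_{L0}&=-(20+14\rho+2\Lambda)/3\ ,\\
\psi_{H0}&=-\cos\theta\,|000\rangle+\sin\theta\,|011\rangle\ , & E_{H0}&=-(20+14\rho-2\Lambda)/3\ .
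\end{align}
Their couplings, the same in both channels, are given by
\begin{equation}
G_{L0}^2,\ G_{H0}^2=\frac7{24}\pm\frac{122-25\rho}{24\Lambda}\ ,\qquad
R_0(\rho)\equiv\frac{G_{L0}}{G_{H0}}=\frac{122-25\rho+7\Lambda}{10\sqrt6\,(1+\rho)}\ .
\end{equation}
The ratio decreases strictly from $R_0(0)=10.06$ to Jaffe's value $R_0(1)=4.198$. Also, $G_{L0}^2>0.552$ for all $\rho$.

The other two eigenvalues are $(10\rho-8)/3\pm\sqrt{96+(8+2\rho)^2/9}$. One lies between $-13.1$ and $-9.4$, and the other lies above $7.4$. Since $E_{L0}<-17$ and $-0.99<E_{H0}<5.185$, the nonets are the first and third levels. For general parameters we therefore assign $a_0(980)$ to the first level $L$ of Eq.~(\ref{H}) and $a_0(1450)$ to the third level $H$. The proofs below show that both levels stay nondegenerate, so this is the continuation of the original assignment.

Define $R_\pi=G_L^\pi/G_H^\pi$, $R_K=G_L^K/G_H^K$, and the total pseudoscalar strength $S=(G^\pi)^2+(G^K)^2$. Our main results are that, everywhere in the region~(\ref{region}),
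\begin{gather}
G_L^\pi\ge G_{L0}\ ,\qquad G_H^\pi\le G_{H0}\ ,\label{res1}\\
G_L^K\le G_L^\pi\ ,\qquad G_H^K\ge G_H^\pi\ ,\label{res2}\\
S_L>\frac{37}{36}\ ,\qquad S_H<\frac{11}{36}\ .\label{res3}
\end{gather}
The inequalities (\ref{res1}) and (\ref{res2}) are strict whenever $\delta_P>0$. It follows that
\begin{equation}
R_\pi\ge R_0(\rho)\ge\frac{97+7\sqrt{241}}{20\sqrt6}\ ,\qquad R_K\le R_\pi\ ,\qquad \frac{S_L}{S_H}>\frac{37}{11}\ .
\label{main}
\end{equation}
The minimum of $R_\pi$ is attained only at $\rho=1$, $\delta_P=0$. The constants in Eq.~(\ref{res3}) and the constant $37/11$ cannot be improved.

\section{Bounds on the couplings}
\label{sec:bounds}

At $\delta_P=0$ the claims follow from the formulas above, so we take $\delta_P>0$. We use the min-max principle, Cauchy interlacing and Sylvester's law of inertia~\cite{HJ}. All decimal bounds are rounded in the safe direction.

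\subsection{The light state}

Let $N$ be the lower $3\times3$ block of $H-E_L$. The matrix $N_0$ is positive definite, because the ground state $\psi_{L0}$ is nondegenerate and has a nonzero first component. Using $\psi_{L0}$ as a trial state gives
\begin{equation}
E_L-E_{L0}\le\psi_{L0}\cdot D\psi_{L0}\le-0.55\,\delta_P+0.45\,\delta_P/3=-0.4\,\delta_P\ .
\end{equation}
Since $\delta_V/8<0.4\,\delta_P$, the difference $N-N_0$ is diagonal with positive entries. Thus $N$ is positive definite. It is also irreducible with nonpositive off-diagonal elements, so all entries of $N^{-1}$ are positive.

The ground state is therefore unique and proportional to $(1,u)$, where $u=N^{-1}(\kappa,0,0)^T$ has positive components. Moreover,
\begin{equation}
u_0-u=N^{-1}(N-N_0)\,u_0
\end{equation}
has positive components. Hence $G_L^\pi=(1+|u|^2)^{-1/2}>G_{L0}$. Likewise $0<e_K\cdot(1,u)<e_K\cdot(1,u_0)=1$, which gives $G_L^K<G_L^\pi$.

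\subsection{The mass and signs of the heavy state}

Write an eigenvector with eigenvalue $E$ as $\psi=(a,-b,c,d)$, and set
\begin{equation}
s=E-h_1\ ,\quad \tau=E-h_2-\kappa^2/s\ ,\quad v=h_3-E\ ,\quad w=h_4-E\ .
\end{equation}
The eigenvalue equations are
\begin{equation}
sa=\kappa b\ ,\qquad pc+qd=\tau b\ ,\qquad \kappa d-vc=pb\ ,\qquad \kappa c-wd=qb\ .
\label{rows}
\end{equation}
The second and fourth imply
\begin{equation}
(pw+\kappa q)\,c=(w\tau+q^2)\,b\ ,\qquad (pw+\kappa q)\,d=(\kappa\tau-pq)\,b\ .
\label{cd}
\end{equation}

For $\psi_{H0}$, the angle $\theta$ runs from $27.88^\circ$ to $35.61^\circ$ and each component is monotonic. The end points give
\begin{gather}
0.075<a_0<0.177,\quad 0.406<b_0<0.491,\quad 0.594<c_0<0.624,\quad 0.632<d_0<0.645,\nonumber\\
15<s_0<21.19\ ,\qquad v_0>-3.185\ ,\qquad w_0>0\ .
\label{ref}
\end{gather}
In particular, Eq.~(\ref{cd}) shows that $\kappa\tau_0>pq\ge0$.

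We first show that the shift $\Delta E=E_H-E_{H0}$ satisfies
\begin{equation}
0\le\Delta E\le\max(\delta_P/8,\ \delta_V)\le\delta_P/3\ .
\label{shift}
\end{equation}
The upper bound is the largest entry of $D$. For the lower bound, replace $D$ by $\delta_P\,{\rm diag}(-1,-\frac1{24},\frac18,0)$, which cannot raise any level. Subtract $E_{H0}$ and eliminate the components in the order $4,1,2,3$. The pivots are $w_0$, $-(s_0+\delta_P)$, $-T$ and $f$, with
\begin{align}
T&=\tau_0+\frac{q^2}{w_0}+\frac{\delta_P}{24}+\frac{\kappa^2}{s_0}-\frac{\kappa^2}{s_0+\delta_P}\ ,\\
f&=v_0+\frac{\delta_P}{8}-\frac{\kappa^2}{w_0}+\frac{(p+\kappa q/w_0)^2}{T}\ .
\end{align}
As a function of $\delta_P$, $T$ is positive and concave, so $f$ is convex. We have $f(0)=0$ because $E_{H0}$ is an eigenvalue at $\delta_P=0$. Equations~(\ref{rows})--(\ref{ref}) give
\begin{equation}
f'(0)=\frac{3c_0^2-b_0^2-24a_0^2}{24c_0^2}>\frac{1.058-0.994}{24c_0^2}>0\ .
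\end{equation}
Thus $f>0$, and exactly two pivots are negative. At most two levels of $H$ lie below $E_{H0}$, which proves Eq.~(\ref{shift}).

From here on $E=E_H$. By Eq.~(\ref{shift}), $s>s_0$ and $\tau>\tau_0$, so $\kappa\tau>pq$. Delete the third row and column of $H-E_H$. The remaining pivots are $-s$, $-\tau$ and $w+q^2/\tau$. By interlacing, this submatrix is not negative definite, so $w\tau+q^2\ge0$. Therefore
\begin{equation}
\tau\,(pw+\kappa q)=p\,(w\tau+q^2)+q\,(\kappa\tau-pq)\ge0\ ,
\end{equation}
with equality only if $q=w=0$.

If $b=0$, then $a=0$ and also $c=d=0$. This follows from Eq.~(\ref{cd}) when $pw+\kappa q>0$, and from Eq.~(\ref{rows}) when $q=w=0$. Every eigenvector thus has $b\ne0$, and the level is nondegenerate. Choosing $b>0$, we find from Eqs.~(\ref{rows}) and (\ref{cd}) that
\begin{equation}
a>0\ ,\qquad c\ge0\ ,\qquad d>0\ ,\qquad a/b<a_0/b_0<0.436\ .
\label{signs}
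\end{equation}

\subsection{The couplings of the heavy state}

We scale $\psi$ so that $b=b_0$, and denote differences from the symmetric limit by $\Delta$. Put
\begin{equation}
U=s-s_0=\delta_P+\Delta E>0\ ,\qquad \omega=v-v_0=\delta_P/8-\Delta E\ ,\qquad r=a/a_0=s_0/s\ .
\end{equation}
Equation~(\ref{shift}) gives $\Delta E\le U/4$ and $\delta_V\le U/3$. Together with $\kappa/s_0<0.436$, this leads to
\begin{equation}
0\le\Delta\tau=\Delta E+\frac{\delta_V}8+\frac{\kappa^2U}{ss_0}\le\frac U2\ ,\qquad
-\omega\le\frac58\Delta E\le\frac5{32}U\ .
\label{small}
\end{equation}

The middle two equations of (\ref{rows}) become $p\Delta c+q\Delta d=b\Delta\tau$ and $\kappa\Delta d-v_0\Delta c=\omega c$. Their exact solution is
\begin{equation}
\Delta c=\frac{\kappa b\Delta\tau-q\omega c}{W}\ ,\qquad
\Delta d=\frac{v_0b\Delta\tau+p\omega c}{W}\ ,\qquad W=\kappa p+v_0q\ .
\label{sol}
\end{equation}
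Since $\kappa p\ge\frac{4\sqrt2}3(14+6\rho)$ and $v_0q\ge-12.02(1-\rho)$, we have $W\ge14.3+23\rho$.

For the $\pi\eta$ channel, $G_H^\pi=a_0r/|\psi|$, so we must show that $|\psi|>r$. Using $1-r=rU/s_0$ and Eq.~(\ref{sol}), we obtain
\begin{equation}
\psi_{H0}\cdot\psi-r=(1-a_0^2)\frac{rU}{s_0}+X_1b\Delta\tau+Y_1\omega c\ .
\label{overlap}
\end{equation}
The coefficients are bounded through Eq.~(\ref{ref}):
\begin{equation}
\frac{1-a_0^2}{s_0}>0.045,\quad
X_1=\frac{\kappa c_0+v_0d_0}{W}>-\frac{0.12}{14.3}>-0.009,\quad
0<Y_1=\frac{pd_0-qc_0}{W}\le\frac{2.98+0.76\rho}{14.3+23\rho}<0.21\ .
\end{equation}
Suppose that $|\psi|\le r$. Then $b,c\le r$, and Eqs.~(\ref{small}) and (\ref{overlap}) give
\begin{equation}
|\psi|-r\ge\psi_{H0}\cdot\psi-r\ge rU\left(0.045-\frac{0.009}2-0.21\cdot\frac5{32}\right)>0\ .
\end{equation}
This contradiction proves $G_H^\pi<G_{H0}$.

For the $K\bar K$ channel, we must show the positivity of
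\begin{equation}
F=6\,(e_K-e_\pi)\cdot\psi=-5a-2\sqrt6\,b+2\sqrt2\,c+\sqrt3\,d\ .
\label{F}
\end{equation}
Since $F$ vanishes for $\psi_{H0}$, Eq.~(\ref{sol}) turns it into
\begin{equation}
F=\frac{5aU}{s_0}+X_2b\Delta\tau+Y_2\omega c\ ,\qquad
X_2=\frac{16+16\rho+3v_0}{\sqrt3\,W}\ ,\qquad Y_2=\frac{10+20\rho}{3W}\ .
\end{equation}
Here $0<Y_2<0.3$ and $X_2>0.64\sqrt3\,Y_2$. If $\omega\ge0$, then $F>0$ at once.

If $\omega<0$, then $\Delta E>\delta_P/8$, and Eq.~(\ref{shift}) forces $\Delta E\le\delta_V$. Hence $\Delta\tau\ge\frac98\Delta E$. With $U\ge4\Delta E$ and Eq.~(\ref{small}),
\begin{equation}
F\ge\Delta E\left(\frac{20a}{s_0}+\frac98X_2b-\frac58Y_2c\right).
\end{equation}
Thus $F\le0$ would require
\begin{equation}
c\ge\frac{32a}{Y_2s_0}+\frac{9X_2}{5Y_2}\,b\ge5a+1.15\sqrt3\,b\ .
\end{equation}
But then Eq.~(\ref{F}) gives $F\ge(10\sqrt2-5)a+0.3\sqrt6\,b>0$. So $F>0$ in all cases, and $G_H^K>G_H^\pi$. This completes the proof of Eqs.~(\ref{res1}) and (\ref{res2}).

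\subsection{The total strengths}

Now normalize the heavy state to unity. From $F>0$ and Eq.~(\ref{signs}),
\begin{equation}
0<6\,e_K\cdot\psi<2\sqrt2\,c+\sqrt3\,d\le\sqrt{11(c^2+d^2)}\ .
\end{equation}
Since $a^2<0.2\,b^2$, it follows that $S_H<\frac{11}{36}(b^2+c^2+d^2)<\frac{11}{36}$.

For the light state, write $u=(u_1,u_2,u_3)$ and $\ell=2\sqrt6u_1+2\sqrt2u_2+\sqrt3u_3$. Dropping some positive terms, we have
\begin{align}
(1+|u|^2)(36S_L-37)&=2\ell+\ell^2-37|u|^2\nonumber\\
&>u_1(4\sqrt6-13u_1)+u_2(16\sqrt3u_1-29u_2)+u_3(12\sqrt2u_1-34u_3)\ .
\label{SL}
\end{align}
The eigenvalue equations are $h_1-E_L=\kappa u_1$ and
\begin{equation}
(h_2-E_L)u_1=\kappa+pu_2+qu_3,\quad (h_3-E_L)u_2=pu_1+\kappa u_3,\quad (h_4-E_L)u_3=qu_1+\kappa u_2\ .
\label{rowsL}
\end{equation}
Here $h_3-E_L=18+\frac98\delta_P+\kappa u_1$, $h_4-E_L>\frac{64}3$ and $h_2-E_L>\frac{23}{24}\delta_P$. We also have $5.77<p<8.09$, $q<3.78$ and $\kappa<6.54$.

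Let $m=\max(u_2/0.7,\,u_3/0.4)$. If $m\ge u_1$, one of the last two equations in (\ref{rowsL}) would give $12.6\le p+0.4\kappa$ or $8.53\le q+0.7\kappa$. Both are false, so $u_2<0.7u_1$ and $u_3<0.4u_1$. The last two terms of Eq.~(\ref{SL}) are then positive. The first is also positive if $u_1\le3/4$.

If $u_1>3/4$, the first equation in (\ref{rowsL}) gives $h_2-E_L<16$, so $\delta_P<16.7$. The bound $(G_L^\pi)^2>0.552$ gives $u_1<0.902$. Then $h_3-E_L<43$, and hence $u_2>0.13u_1$. The second term of Eq.~(\ref{SL}) now exceeds $3.1u_1^2$, while the first exceeds $-2.2u_1^2$. Therefore $S_L>37/36$ in both cases.

To see that the constants are optimal, let $\delta_P\to\infty$ with $\delta_V=\delta_P/8+10\rho/3$. The first two basis states decouple and become the two lowest levels. The remaining block has $h_4-h_3=5\kappa/(2\sqrt6)$, so that
\begin{equation}
\psi_L\to e_\pi\ ,\qquad \psi_H\to(0,0,2\sqrt2,\sqrt3)/\sqrt{11}\ .
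\end{equation}
In this limit $S_L\to37/36$ and $S_H\to11/36$. At the same time $R_K\to1/\sqrt{11}$, so an enhancement in $K\bar K$ alone is not a general property of the model.

\section{Partial decay widths}
\label{sec:widths}

For given parameters, Eqs.~(\ref{rows}) and (\ref{cd}) lead to the secular equation
\begin{equation}
\tau\,(vw-\kappa^2)+vq^2+wp^2+2\kappa pq=0\ ,
\label{secular}
\end{equation}
which is a quartic in $E$ after multiplication by $s$. Each root fixes its eigenvector through Eq.~(\ref{cd}) and $a=\kappa b/s$.

Table~\ref{tab} lists two examples, which can be checked by substitution. Set I is the $1/m_im_j$ model with $m_u=330$ MeV and $m_s=500$ MeV. Truncated to two states, it reproduces the mixing parameter $\cos\theta=0.8167$ of Refs.~\cite{KK17,KK22}. Set II uses Eq.~(\ref{empirical}) with $\rho=2/3$. In set I, the two omitted states shift the couplings of $a_0(1450)$ by about $10\%$, in opposite directions for the two channels.

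\begin{table}[h]
\begin{tabular}{l|c|cc|cccc|cc}\hline\hline
 & $(\rho,\delta_P,\delta_V)$ & $E_L$ & $E_H$ & $G_L^\pi$ & $G_L^K$ & $G_H^\pi$ & $G_H^K$ & $R_\pi$ & $R_K$\\ \hline
Symmetric~\cite{Jaffe} & $(1,0,0)$ & $-21.683$ & $-0.984$ & 0.743 & 0.743 & 0.177 & 0.177 & 4.20 & 4.20\\
Two states~\cite{KK17} & as set I & & & 0.744 & 0.744 & 0.172 & 0.172 & 4.32 & 4.32\\
Set I & $(1,1.401,0.467)$ & $-22.512$ & $-0.769$ & 0.778 & 0.708 & 0.155 & 0.191 & 5.02 & 3.72\\
Set II & $(2/3,4.4,0.2)$ & $-23.441$ & $1.205$ & 0.865 & 0.613 & 0.106 & 0.157 & 8.19 & 3.91\\ \hline\hline
\end{tabular}
\caption{Fall-apart couplings of $a_0(980)$ ($L$) and $a_0(1450)$ ($H$). Energies are in units of $y$. The $\pi\eta$ coupling is $G^\pi\sin\varphi$, where $\sin\varphi$ is the magnitude of the $s\bar s$ amplitude in $\eta$.}
\label{tab}
\end{table}

To isolate the effect of the wave functions, we keep the kinematics of Refs.~\cite{KK17,KK22}. A derivative coupling gives a width proportional to $G^2k\,(M^2-m_1^2-m_2^2)^2/M^2$, where $k$ is the decay momentum. This is then averaged over a Gaussian mass distribution. The couplings factor out of the average, so the published ratios are simply rescaled:
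\begin{align}
{\cal R}_{\pi\eta}&\equiv\frac{\Gamma[a_0(980)\to\pi\eta]}{\Gamma[a_0(1450)\to\pi\eta]}=(2.51\text{--}2.54)\left(\frac{R_\pi}{4.32}\right)^2,\label{Rpi}\\
{\cal R}_{K\bar K}&\equiv\frac{\Gamma[a_0(980)\to K\bar K]}{\Gamma[a_0(1450)\to K\bar K]}=(0.52\text{--}0.89)\left(\frac{R_K}{4.32}\right)^2.
\end{align}
The ranges correspond to a total width of $50$--$100$ MeV for $a_0(980)$, and $\varphi$ cancels. Equation~(\ref{main}) then gives
\begin{equation}
{\cal R}_{\pi\eta}\ge2.37
\end{equation}
for every Hamiltonian in the region~(\ref{region}).

A second bound involves $a_0(1450)$ alone. At $M=1474$ MeV, the ratio of the $K\bar K$ and $\pi\eta$ kinematical factors is $0.717$. If the overall constant is the same in both channels, as assumed in Ref.~\cite{KK17}, Eq.~(\ref{res2}) implies
\begin{equation}
\frac{\Gamma[a_0(1450)\to K\bar K]}{\Gamma[a_0(1450)\to\pi\eta]}
=\frac{0.717}{\sin^2\varphi}\left(\frac{G_H^K}{G_H^\pi}\right)^2\ge\frac{0.717}{\sin^2\varphi}>1.59\ .
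\label{branch}
\end{equation}
The last step holds for $\varphi\le42^\circ$, which includes the phenomenological value $\varphi\simeq39^\circ$~\cite{FKS}. For a pure octet $\eta$ the bound is $1.07$. For nonderivative couplings, $0.717$ is replaced by $0.871$ and the bound is stronger.

\section{Comparison with experimental data}
\label{sec:data}

Reference~\cite{KK22} takes $100$ MeV for the total width of $a_0(980)$ and extracts experimental ratios from the Particle Data Group (PDG) listings. Reference~\cite{KK17} also quotes ratios based on the analysis of Bugg~\cite{Bugg}. With the same total width, we find
\begin{equation}
\begin{array}{c|ccc|cc}
 & \text{Two states} & \text{Set I} & \text{Set II} & \text{PDG} & \text{Bugg}\\ \hline
{\cal R}_{\pi\eta} & 2.54 & 3.43 & 9.1 & 2.93\text{--}3.9 & 2.53\\
{\cal R}_{K\bar K} & 0.89 & 0.66 & 0.73 & 0.59\text{--}0.79 & 0.62
\end{array}
\end{equation}
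Both two-state values miss the PDG ranges. The complete solution with the same parameters, set I, falls inside both, and nothing has been adjusted. Its $\pi\eta$ ratio, however, is $35\%$ above the value based on Bugg's analysis, so the close agreement with that value in Ref.~\cite{KK17} depends on the truncation. The $K\bar K$ comparison is rough, because it is sensitive to the treatment of the threshold. For a total width of $50$ MeV, set I gives $0.39$.

Since the bound on $R_\pi$ holds for any amount of flavor breaking in the region, the data can be turned into a constraint on the interaction. Taken at face value, ${\cal R}_{\pi\eta}\le3.9$ and Eq.~(\ref{Rpi}) require $R_0(\rho)<5.39$, and hence $\rho>0.65$. The value $2.53$ requires $\rho>0.95$. Set II, whose parameters come from ordinary hadrons, overshoots both.

The branching ratios are less favorable. Crystal Barrel~\cite{Abele} found $0.88\pm0.23$ for the ratio in Eq.~(\ref{branch}), about three standard deviations below the bound. No choice of couplings in the region~(\ref{region}) removes this difference. Even with an octet $\eta$, set I gives $K\bar K/\pi\eta$ ratios of $1.65$ for $a_0(1450)$ and $0.31$ for $a_0(980)$, against the PDG values $0.88$ and $0.177$. Both are too large by nearly the same factor, $1.8$--$1.9$, which cancels in the comparison above. If these data are confirmed, the scheme needs a channel-dependent decay constant or further dynamics. The experimental question is still open: the coupled-channel analysis of Ref.~\cite{Kopf} places the pole at $1303$ MeV and finds $3.96\pm0.72\pm0.72$, well above the bound.

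Our inequalities concern the overlaps in the Hamiltonian~(\ref{H}). They do not include annihilation, mixing with $q\bar q$ states, different spatial wave functions, or dressing by the two-meson continuum. They are exact within the tetraquark model, but they do not establish that the two resonances are tetraquarks.

\section{Summary}

We have studied the fall-apart couplings of $a_0(980)$ and $a_0(1450)$ in the full four-state color-spin space, over a region of couplings with unlimited flavor breaking. The enhancement factor in $\pi\eta$ is never below $4.198$, and that of the total pseudoscalar strength always exceeds $37/11$. Both bounds are optimal. Flavor breaking necessarily makes the $K\bar K$ factor smaller than the $\pi\eta$ factor. With the original parameters, this brings both width ratios inside the PDG-based ranges. It also gives a lower bound on the $K\bar K/\pi\eta$ branching ratio of $a_0(1450)$, so that a better measurement of this ratio can test the whole family of models.

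\end{document}
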